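\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Exact Gabor systems in higher dimensions]{Exact Gabor systems and the Balian--Low theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many finite time and frequency moments the generator of an exact (complete and minimal) lattice Gabor system in $L^2(\R^d)$ can have. On the integer lattice the critical order is $4$, by a theorem of Daubechies and Janssen. We show that over general lattices it is $2d+2$. An explicit irrational lattice carries an exact system whose generator has finite moments of every smaller order, while the order $2d+2$ is impossible, even for complete and uniformly minimal systems over arbitrary sets. We also obtain a sharp Balian--Low theorem in terms of modulation spaces, for arbitrary sets and all dimensions, along the whole scale of exact $(C_q)$-systems.
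\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=\mathrm{e}^{2\pi i t}$. To a point $\zeta=(a,b)\in\R^d\times\R^d$ we associate the time--frequency shift
\[
 \pi(\zeta)g(t)=e\big(a\cdot(t+b/2)\big)\,g(t+b).
\]
A function $g\in L^2(\R^d)$ and a countable set $\Lambda\subset\R^{2d}$ then give the Gabor system $G(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. We say that $g$ has \emph{finite moments of order $r$} if
\[
 \int_{\R^d}|t|^r|g(t)|^2\,dt+\int_{\R^d}|\xi|^r|\hat g(\xi)|^2\,d\xi<\infty .
\]
A Gabor system that spans the space without redundancy must pay for this with the localisation of its generator. Our aim is to find the precise price in every dimension.

\subsection{Known Balian--Low type theorems}
On the line, the Balian--Low theorem excludes finite moments of order $2$ when $G(g,\Z^2)$ is a Riesz basis. Daubechies and Janssen \cite{DJ} excluded the order $4$ when the system is merely exact, that is, complete and minimal (see also \cite{HP}). Nitzan and Olsen \cite{NO} showed that $4$ is sharp and connected the two results by means of the $(C_q)$-systems of \cite{NOl}.

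For $2\le q\le\infty$, a system $\{f_n\}$ is an \emph{exact $(C_q)$-system} if it is complete and
\begin{equation}\label{Cq}
 \|c\|_{\ell^q}\le K\Big\|\sum c_nf_n\Big\|
\end{equation}
for all finite sequences $c$; see \cite[Theorem 3]{NO}. Riesz bases have this property with $q=2$. For $q=\infty$ it says that the system is complete and uniformly minimal. Every exact Gabor system over a lattice is of the latter kind, because its dual is again a Gabor system. By \cite{NO}, the critical order for exact $(C_q)$-systems $G(g,\Z^2)$ is $4-4/q$. The endpoint was treated by Northington \cite{No}.

These proofs study a zero of the Zak transform, and so depend on the integer lattice. Beyond it, the results known to us concern frames and Riesz sequences. The classical theorem holds on every lattice in $\R^{2d}$; as observed in \cite{CP}, this follows from \cite{GHHK,LPV}. Over arbitrary sets, no Riesz basis has its generator in the Feichtinger algebra \cite{AFK,GOR}. Above the critical density, the existence of well localised frames depends on the arithmetic of the lattice \cite{CP,DLT}.

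\subsection{The main results}
On $\Z^{2d}$ the critical order for exact systems equals $4$ for every $d$ (Remark \ref{integer}). In view of the situation for Riesz bases, one might expect the same on all lattices. This turns out to be false.

\begin{theorem}\label{main}
Let $d\ge1$.
\begin{enumerate}[label=$(\alph*)$]
\item If $g\in L^2(\R^d)$ has finite moments of order $2d+2$, then there is no set $\Lambda\subset\R^{2d}$ for which $G(g,\Lambda)$ is complete and uniformly minimal. In particular, $g$ generates no exact system over a lattice.
\item There are a lattice $\Lambda\subset\R^{2d}$ and a function $g$, with finite moments of every order $r<2d+2$, for which $G(g,\Lambda)$ is exact in $L^2(\R^d)$.
\end{enumerate}
\end{theorem}

The proof of $(a)$ applies to the whole $(C_q)$ scale. When localisation is measured in the modulation spaces $M^p_s$, defined in Section \ref{notation}, the critical smoothness is the same for all $q$ and $d$.

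\begin{theorem}\label{scale}
Let $d\ge1$, $2\le q\le\infty$ and $1/p+1/q=1$.
\begin{enumerate}[label=$(\alph*)$]
\item If $G(g,\Lambda)$ is an exact $(C_q)$-system for some set $\Lambda\subset\R^{2d}$, then $g\notin M^p_1$. In particular, $g$ does not have finite moments of any order $r>2d+2-4d/q$.
\item For every $0\le s<1$ there is $g\in M^p_s$ for which $G(g,\Z^{2d})$ is an exact $(C_q)$-system.
\end{enumerate}
\end{theorem}

For $d=1$, part $(a)$ removes the lattice from \cite[Theorem 1$(a)$]{NO}. For $q=2$ its conclusion is that of the classical Balian--Low theorem.

\subsection{Outline of the paper}
In Section \ref{sections} we estimate finite sections of a Gabor system. These estimates replace the Zak transform in Section \ref{first}, where Theorem \ref{main}$(a)$ and Theorem \ref{scale} are proved. Section \ref{blocks} contains the main construction, of a smooth element of a noncommutative torus with a square integrable inverse. In Section \ref{second} we combine $d$ such elements to obtain Theorem \ref{main}$(b)$. Some remarks are collected in Section \ref{remarks}.

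\section{Finite sections of a Gabor system}\label{sections}

\subsection{Notation}\label{notation}
We have $\pi(\zeta)\pi(\zeta^*)=e(\frac12\omega(\zeta,\zeta^*))\pi(\zeta+\zeta^*)$, where $\omega((a,b),(a^*,b^*))=a^*\cdot b-a\cdot b^*$. Put $f_\zeta=\pi(\zeta)f$, $\phi(t)=2^{d/4}\mathrm{e}^{-\pi|t|^2}$ and $Vf(\zeta)=\langle f,\phi_\zeta\rangle$. Then $V$ is an isometry into $L^2(\R^{2d})$, and $|Vf_\lambda(\zeta)|=|Vf(\zeta-\lambda)|$. For $1\le p\le2$ and $s\ge0$, the space $M^p_s\subset L^2(\R^d)$ has the norm $\|(1+|\zeta|)^sVf\|_{L^p}$, and $M^p=M^p_0$.

We use the following standard facts \cite{Gr}. The moments of order $r$ are finite exactly when $g\in M^2_{r/2}$. We have $M^p_s\subset M^2_s$, and Schwartz functions are dense in $M^p$. The operators $D_1f=t_1f$ and $D_2f=(2\pi i)^{-1}\partial f/\partial t_1$ map $M^p_1$ boundedly into $M^p$. By H\"older's inequality,
\begin{equation}\label{embed}
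 M^2_{r/2}\subset M^p_s\qquad\text{if}\quad r>2s+2d-4d/q .
\end{equation}
The letters $C$ and $c$ stand for positive constants whose values may vary.

In this section, $G(g,\Lambda)$ is an exact $(C_q)$-system with $g\in M^p$. By \eqref{Cq}, its dual system $\{\tilde g_\lambda\}$ satisfies $\|(\langle f,\tilde g_\lambda\rangle)\|_{\ell^q}\le K\|f\|$, so $\|\tilde g_\lambda\|\le K$. Since $\zeta\mapsto g_\zeta$ is continuous, \eqref{Cq} also shows that $\Lambda$ is uniformly discrete. Up to a Gaussian factor, $|Vu|$ is the modulus of an entire function, and the sub-mean value inequality gives
\begin{equation}\label{sample}
 \sum_{\lambda\in\Lambda,\ |\zeta-\lambda|\ge\rho}|Vu(\zeta-\lambda)|^p\le C\int_{|w|\ge\rho-1}|Vu(w)|^p\,dw,\qquad\rho\ge0 .
\end{equation}

Let $B_R$ be the ball of radius $R$ about the origin, $\Lambda_R=\Lambda\cap B_R$ and $N=\#\Lambda_R$. For $u\in L^2$ define $T_u:\ell^2(\Lambda_R)\to L^2$ by $T_uc=\sum c_\lambda u_\lambda$. Schur's test and \eqref{sample} with $p=1$ give
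\begin{equation}\label{bessel}
 \|T_u\|\le C\|u\|_{M^1}.
\end{equation}
We write $T=T_g$, and $P$ for the orthogonal projection onto its range. Here and in Section \ref{first}, the symbol $o(\cdot)$ refers to $R\to\infty$.

\subsection{The density of $\Lambda$}
The next proof follows the approach to density theorems in \cite{ACNS}, which goes back to Nitzan and Olevskii.

\begin{lemma}\label{density}
We have $N=(1+o(1))|B_R|$. Moreover, $\|(1-P)T_u\|_{\HS}^2=o(N)$ for every $u\in M^1$.
\end{lemma}

\begin{proof}
The identity $\langle f,\phi_\zeta\rangle=\sum_\lambda\langle f,\tilde g_\lambda\rangle\langle g_\lambda,\phi_\zeta\rangle$ holds on the span of the system. By H\"older's inequality and \eqref{sample}, both sides are continuous in $f$, so it holds for $f=\phi_\zeta$. Thus the functions $m_\lambda(\zeta)=\langle\phi_\zeta,\tilde g_\lambda\rangle\langle g_\lambda,\phi_\zeta\rangle$ satisfy
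\[
 \sum_\lambda m_\lambda(\zeta)=1,\qquad\int m_\lambda=1,\qquad\int|m_\lambda|\le K\|g\| .
\]
Let $\rho=\sqrt R$. The part of the sum where $|\zeta-\lambda|\ge\rho$ is uniformly $o(1)$, by \eqref{sample}. So is the corresponding part of the integral, by the Cauchy--Schwarz inequality. Only $o(|B_R|)$ points of $\Lambda_R$ lie outside $B_{R-2\rho}$. Evaluating $\sum_{\lambda\in\Lambda_R}\int_{B_{R-\rho}}m_\lambda$ in both orders gives the first claim.

Let $Lf=\int_{B_{R+\rho}}Vf(\zeta)\phi_\zeta\,d\zeta$. Then $0\le L\le1$ and $\tr L=N+o(N)$. For each $u\in L^2$ we have $\|(1-L)u_\lambda\|=o(1)$, uniformly for $\lambda\in\Lambda_R$. Hence
\[
 \tr PLP=\sum_{\lambda\in\Lambda_R}\langle Lg_\lambda,P\tilde g_\lambda\rangle=N+o(N),
\]
and so $\|(1-P)L\|_{\HS}^2\le\tr(1-P)L=o(N)$. The second claim now follows from \eqref{bessel} and
\[
 \|(1-P)T_u\|_{\HS}\le\|(1-P)L\|_{\HS}\|T_u\|+\|(1-L)T_u\|_{\HS}.\qedhere
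\]
\end{proof}

\subsection{A commutator inequality}
For $E>0$ and $f,u\in L^2$, put
\[
 A_f(u)=E\,(T_fT_f^*+E^2)^{-1/2}\,T_u\,(T_f^*T_f+E^2)^{-1/2}.
\]
The following lemma is a version of Battle's argument \cite{Ba}, applied to the graph of $T_f$.

\begin{lemma}\label{commutator}
If $f\in M^2_1$, then
\[
 N-E^2\tr(T_f^*T_f+E^2)^{-1}\le4\pi\,\|A_f(D_1f)\|_{\HS}\,\|A_f(D_2f)\|_{\HS}.
\]
\end{lemma}

\begin{proof}
There are real diagonal matrices $\Delta_1,\Delta_2$ with $D_iT_f=T_f\Delta_i+T_{D_if}$. Let $B=(T_f^*T_f+E^2)^{-1/2}$. The map $Uc=(T_fBc,EBc)$ is an isometry into $L^2\oplus\ell^2(\Lambda_R)$. Put $\tilde D_i=D_i\oplus\Delta_i$. The matrices $\Delta_i$ commute, while $D_1D_2-D_2D_1=i/2\pi$. Therefore
\[
 4\pi\,\big|\operatorname{Im}\langle\tilde D_1U,\tilde D_2U\rangle_{\HS}\big|=\|T_fB\|_{\HS}^2=N-E^2\tr B^2 .
\]
Let $\tilde P=UU^*$. The number $\langle\tilde P\tilde D_1U,\tilde P\tilde D_2U\rangle_{\HS}$ is real, being the trace of a product of two Hermitian matrices. So on the left we may replace $\tilde D_iU$ by $(1-\tilde P)\tilde D_iU$. This operator sends $c$ to $(1-\tilde P)(T_{D_if}Bc,0)$. Since
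\[
 \|(1-\tilde P)(v,0)\|^2=\|v\|^2-\|BT_f^*v\|^2=E^2\langle(T_fT_f^*+E^2)^{-1}v,v\rangle ,
\]
its Hilbert--Schmidt norm equals that of $A_f(D_if)$.
\end{proof}

Denote the singular values of $T$ by $s_1,\dots,s_N$, and set
\[
 \Psi_R(E)=\frac1N\sum_{j=1}^N\frac{E^2}{(s_j^2+E^2)^2}.
\]
We have $\sum s_j^{-2}=\sum_{\lambda\in\Lambda_R}\|P\tilde g_\lambda\|^2\le K^2N$. Consequently,
\begin{equation}\label{budget}
 \tr(T^*T+E^2)^{-1}\le K^2N\qquad\text{and}\qquad\sum_{k\ge1}\Psi_R(2^{-k})\le CK^2 .
\end{equation}

\begin{lemma}\label{Aest}
With $C$ independent of $E$, $R$ and $u$, the following hold.
\begin{enumerate}[label=$(\alph*)$]
\item $\|A_g(u)\|_{\HS}^2\le CN\|u\|_{M^p}^2$.
\item $\|A_g(u)\|_{\HS}^2\le CN\|u\|_{M^1}^2\Psi_R(E)+o(N)$, for fixed $E$ and $u\in M^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: By \eqref{Cq}, the matrix $B=(T^*T+E^2)^{-1/2}$ maps $\ell^2$ to $\ell^q$ with norm at most $K$. By duality, the same holds from $\ell^p$ to $\ell^2$. Hence
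\[
 \|A_g(u)\|_{\HS}^2\le\int\|BT_u^*\phi_\zeta\|^2\,d\zeta\le K^2\int\Big(\sum_{\lambda\in\Lambda_R}|Vu(\zeta-\lambda)|^p\Big)^{2/p}d\zeta .
\]
The inner sum is at most $C\|u\|^p_{M^p}$, its integral is $N\|u\|_{M^p}^p$, and $2/p\ge1$.

$(b)$: By Lemma \ref{density}, $\|(1-P)A_g(u)\|_{\HS}^2\le E^{-2}\|(1-P)T_u\|_{\HS}^2=o(N)$. If $(t_{ij})$ is the matrix of $PT_u$ in the singular bases of $T$, then
\[
 \|PA_g(u)\|_{\HS}^2=\sum_{i,j}\frac{E^2|t_{ij}|^2}{(s_i^2+E^2)(s_j^2+E^2)}\le\|T_u\|^2N\Psi_R(E),
\]
by the inequality $2\alpha\beta\le\alpha^2+\beta^2$. Now use \eqref{bessel}.
\end{proof}

\section{Theorem \ref{main} -- First part}\label{first}

\subsection{Proof of Theorem \ref{main}, part $(a)$}
Suppose that $g\in M^2_{d+1}$ and that $G(g,\Lambda)$ is complete and uniformly minimal. By \eqref{embed}, Section \ref{sections} applies with $q=\infty$ and $p=1$. For $0<E\le1/2$, consider the Schwartz function $f=\int_{|\zeta|\le1/E}Vg(\zeta)\phi_\zeta\,d\zeta$. The Cauchy--Schwarz inequality yields
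\begin{align*}
 \|g-f\|_{M^1}&\le C\int_{|\zeta|>1/E}|Vg|\le CE,\\
 \|D_if\|_{M^1}&\le C\int_{|\zeta|\le1/E}(1+|\zeta|)|Vg|\le C\sqrt{\log(1/E)}.
\end{align*}
By \eqref{bessel}, $\|T-T_f\|\le CE$, and so
\[
 T^*T+E^2\le C(T_f^*T_f+E^2),\qquad TT^*+E^2\le C(T_fT_f^*+E^2).
\]
It follows that $\|A_f(u)\|_{\HS}\le C\|A_g(u)\|_{\HS}$ and, by \eqref{budget}, that $\tr(T_f^*T_f+E^2)^{-1}\le CN$. Lemmas \ref{commutator} and \ref{Aest}$(b)$ now give
\[
 1-CE^2\le C\log(1/E)\,\Psi_R(E)+o(1).
\]
Thus $\liminf_{R\to\infty}\Psi_R(2^{-k})\ge c/k$ for all large $k$. As the harmonic series diverges, this contradicts \eqref{budget}. \qed

\subsection{Proof of Theorem \ref{scale}}
$(a)$: Suppose that $g\in M^p_1$. Given $\eta>0$, approximate $D_1g$ and $D_2g$ within $\eta$ in $M^p$ by Schwartz functions. Apply Lemma \ref{commutator} to $g$, Lemma \ref{Aest}$(a)$ to the errors and Lemma \ref{Aest}$(b)$ to the approximants. We get
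\[
 1-K^2E^2\le C\eta^2+C_\eta\Psi_R(E)+o(1).
\]
Fixing a small $\eta$, we find that $\liminf_{R\to\infty}\Psi_R(2^{-k})\ge c$ for all large $k$, contrary to \eqref{budget}. The statement on moments follows from \eqref{embed}.

$(b)$: For each $r<4-4/q$ there is an exact $(C_q)$-system $G(g,\Z^2)$ whose generator has finite moments of order $r$. This is \cite[Theorem 1$(b)$]{NO} for $q>2$, and is contained in \cite{BCGP} for $q=2$. By \eqref{embed} we may take $g\in M^p_s$, and then $g\otimes\dots\otimes g\in M^p_s$. Tensor products preserve completeness. They also preserve \eqref{Cq}, since Minkowski's inequality gives
\begin{align*}
 K\Big\|\sum_{m,n}c_{mn}f_m\otimes h_n\Big\|&\ge\Big\|\,\Big\|\sum_nc_{mn}h_n(t)\Big\|_{\ell^q_m}\Big\|_{L^2_t}\\
 &\ge\Big\|\,\Big\|\sum_nc_{mn}h_n\Big\|_{L^2}\Big\|_{\ell^q_m}.
\end{align*}
This completes the proof. \qed

\section{An operator with a square integrable inverse}\label{blocks}

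The system $G(g,\Z^{2d})$ is exact if and only if $1/Zg\in L^2([0,1]^{2d})$, where $Z$ is the Zak transform. The model obstruction is a zero of the form $x+iy$, near which $\int|Zg|^{-2}$ diverges logarithmically. Replacing $x+iy$ by $Jx+iy$ at distances below $1/\ell$ slows the divergence by the factor $J$. The change must be made along the entire zero set, and its Sobolev norm of order $s$ is about $J\ell^{s-2}$. This accounts for the order $r=2s=4$.

We shall instead make a change within distance $1/\ell$ of a single point, at a cost of about $J\ell^{s-d-1}$. This suffices when $y$ fails to commute with the other $2d-2$ variables and moves them along a slow equidistributed flow. Very close to the zero set, only averages along the flow then matter. The use of successive rational approximations for such a purpose is in the spirit of Anosov and Katok \cite{AK}.

\subsection{The setting}
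Let $\theta$ be a real antisymmetric bilinear form on $\Z^{2d}$ with $\theta(e_1,e_2)\in\Z$. Let $W_1,\dots,W_{2d}$ be unitary operators on a Hilbert space $\cH$ with $W_iW_j=e(\theta(e_i,e_j))W_jW_i$, and put $W^\nu=W_1^{\nu_1}\cdots W_{2d}^{\nu_{2d}}$. We assume that the von Neumann algebra $\cM$ which they generate has a faithful normal tracial state $\tau$ with $\tau(W^\nu)=0$ for $\nu\ne0$.

We write $\|A\|$ for the operator norm, $\|A\|_1=\tau(|A|)$ and $\|A\|_2=\tau(A^*A)^{1/2}$. These norms obey H\"older's inequality, and the closed densely defined operators affiliated with $\cM$ form an algebra containing $L^2(\tau)$ \cite{Ne}. Since $\cM$ is finite, each of its injective elements has dense range and is invertible in this algebra.

Define Sobolev norms by $\|\sum c_\nu W^\nu\|_{(s)}^2=\sum(1+|\nu|)^{2s}|c_\nu|^2$. For $s,t>d$, Young's inequality gives $\|A\|\le C\|A\|_{(t)}$ and
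\begin{equation}\label{tame}
 \|AB\|_{(s)}\le C\big(\|A\|_{(s)}\|B\|_{(t)}+\|A\|_{(t)}\|B\|_{(s)}\big).
\end{equation}
Write $W_1=e(x)$ and $W_2=e(y)$, where $x,y$ are commuting self-adjoint operators with spectra in $[-\frac12,\frac12]$, and let $z=x+iy$. Functions of $z$ are identified with functions on the torus $[-\frac12,\frac12)^2$, and on them $\tau$ is the Lebesgue integral.

For sequences tending to infinity, $A_k\prec B_k$ means $\log A_k=o(\log B_k)$.

\begin{definition}\label{adm}
The form $\theta$ is \emph{admissible} if there are integers $\ell_k\to\infty$ and positive numbers $h_k,\eps_k,\delta_k$ with
\[
 \ell_k\prec1/h_k\prec1/\eps_k\prec1/\delta_k\le\ell_{k+1},\qquad\log\log\ell_k=o(k^2),
\]
for which the following holds. For each large $k$ there are linearly independent vectors $v_1=e_1$, $v_2=e_2$, $v_3,\dots,v_{2d}\in\Z^{2d}$ of length $\ell_k^{o(1)}$, and a real antisymmetric matrix with entries $\theta_{ij}\equiv\theta(v_i,v_j)\pmod1$ and $\theta_{12}=0$, such that
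\begin{enumerate}[label=(\roman*)]
\item $\max|\theta_{ij}|=O(\ell_k^{-A})$ for every $A>0$;
\item $|\theta_{1i}|\le\delta_k$ for all $i$;
\item $\big|\sum_{i\ge3}\nu_i\theta_{2i}\big|>2h_k$ for integers $\nu_i$ with $0<\max|\nu_i|\le2\ell_k^2$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{key}
If $\theta$ is admissible, then there is $H\in\cM$ such that $H=\1_{\{|z|\le1/8\}}H$, $\|H\|_{(s)}<\infty$ for all $s<d+1$, and $z+H$ is injective with $(z+H)^{-1}\in L^2(\tau)$.
\end{proposition}

The proof occupies the rest of the section. Put
\[
 J_k=4^{k^2}\quad(k\ge0),\qquad a_k=J_k-J_{k-1}\quad(k\ge1).
\]
Exponents $C$, as in $\ell_k^C$, depend only on $d$ unless indicated. We may discard finitely many terms of the sequences in Definition \ref{adm}. Thus we assume that $J_k\le\ell_k$, that $\sum\eps_k^{1/2}\le1/4$, and that the statements below which hold for large $k$ hold for all $k\ge1$. In particular,
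\begin{equation}\label{small}
 \ell_k^C\le h_k^{-1},\qquad\ell_k^Ch_k^{-2}\le\eps_k^{-1/2},\qquad\delta_k\ell_k^C\le\eps_k,\qquad2/\ell_{k+1}\le\eps_k .
\end{equation}
The index $k$ is omitted when it is clear from the context.

\subsection{The building blocks}
At stage $k$, set
\[
 X^\nu=e\Big(-\frac12\sum_{i<j}\theta_{ij}\nu_i\nu_j\Big)(W^{v_1})^{\nu_1}\cdots(W^{v_{2d}})^{\nu_{2d}},
\]
so that $X^\nu X^\mu=e(\frac12\sum_{i,j}\theta_{ij}\nu_i\mu_j)X^{\nu+\mu}$. For a smooth function $f(x,y,\kappa_3,\dots,\kappa_{2d})$ on the torus, let $\Op f=\sum\hat f(\nu)X^\nu$. Real functions give self-adjoint operators, and a function of $(x,y)$ alone gives the corresponding function of $z$. Moreover,
\begin{equation}\label{calculus}
\begin{split}
 \|\Op f\|_{(s)}&\le\ell^{o(1)}\|f\|_{H^s},\\
 \|\Op f_1\Op f_2-\Op(f_1f_2)\|_{(d+1)}&\le\ell^{o(1)}\max|\theta_{ij}|\,\|f_1\|_{H^{d+2}}\|f_2\|_{H^{d+2}} .
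\end{split}
\end{equation}
The second estimate follows from $|e(t)-1|\le2\pi|t|$ and Young's inequality. We call an operator \emph{negligible} if its norm $\|\cdot\|_{(d+1)}$ is $O(\ell^{-A})$ for every $A$.

Fix a smooth function $0\le\chi\le1$ on the plane, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$, with $|\partial^\alpha\chi|\le C_{\alpha,\eta}\chi^{1-\eta}$ for all $\alpha$ and $0<\eta<1$. The usual cut-off built from $\mathrm{e}^{-1/t}$ has this property. Let
\[
 P^0(\kappa)=\gamma\prod_{i=3}^{2d}\cos^{2\ell^2}(\pi\kappa_i),
\]
where $1\le\gamma\le\ell^C$ is chosen so that $\|P^0\|_{L^2}=1$. Define
\begin{gather*}
 u_k=\chi(\ell_kz)\,\Op(P^0)\,\chi(\ell_kz),\qquad\psi_k=\chi(2z/h_k),\\
 \Omega_k=\1_{\{|y|\le h_k\}},\qquad\Pi_k=\1_{\{|z|\le\eps_k\}},\qquad\Pi_0=1 .
\end{gather*}
Note that $\Pi_k\psi_k=\Pi_k$, $\psi_k\Omega_k=\psi_k$ and $u_k=u_k^*=\Pi_{k-1}u_k\Pi_{k-1}$.

\begin{lemma}\label{u}
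The operator $u=u_k$ has the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item $\|u\|_{(d+1)}\le\ell^C$ and $\|[x,u]\|_{(d+1)}\le\delta\ell^C$.
\item $\|u\,m\|_2\le\|m\|_2$ for every bounded function $m$ of $z$.
\item $\|u\,\Omega\|\le1$ and $\psi u^2\Omega=\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\Op P^0$. Both $P$ and $P^2$ are combinations of the $X^\nu$ with $\nu_1=\nu_2=0$ and $|\nu_i|\le2\ell^2$, and the constant term of $P^2$ is $1$. For such $\nu$,
\[
 m(x,y)X^\nu=X^\nu m(x+\alpha,y+\beta),\qquad\alpha=\sum\nu_i\theta_{1i},\quad\beta=\sum\nu_i\theta_{2i}.
\]
By (i), $|\alpha|+|\beta|\le1/(4\ell)$. So the commutator of $x$ with $\chi(\ell z)X^\nu\chi(\ell z)$ is $\alpha$ times that operator, and $(a)$ follows from (ii), \eqref{tame} and \eqref{calculus}.

Since the $v_i$ are independent, $\tau(mP^2)=\tau(m)$ for every function $m$ of $z$. Hence $\|Pm\|_2=\|m\|_2$, which gives $(b)$.

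By (iii), $\Omega X^\nu\Omega=0$ for the nonzero $\nu$ above. Thus $\Omega P^2\Omega=\Omega$, and $\|u\Omega\|\le\|P\Omega\|=1$. Finally, $\chi(\ell z)=1$ within distance $1/(2\ell)$ of the support of $\psi$. Therefore $\psi u^2\Omega=\psi P^2\Omega=\psi\,\Omega P^2\Omega=\psi$.
\end{proof}

Say that a sequence $A_k$ has \emph{order $\mu$} if $\|A_k\|_{(s)}\le\ell_k^{s-d+\mu+o(1)}$ for each $s\in(d,d+1]$. Letting $t\downarrow d$ in \eqref{tame}, we see that orders add under multiplication.

\begin{lemma}\label{w}
For large $k$, the operator $1+u_k$ is invertible. The sequence $w_k=1-(1+u_k)^{-1}$ has order $0$, and $xw_k$, $yw_k$, $w_kx$, $w_ky$ have order $-1$.
\end{lemma}

\begin{proof}
Write $\chi(\ell z)^2P^0(\kappa)=\gamma f$ and $w^0=\gamma f/(1+\gamma f)$. Let $0<\eta\le1/2$. For each $j$, the function $\ell^j|\sin t|^j|\cos t|^{\eta\ell^2}$ is bounded uniformly in $\ell$. It follows that $|\partial^\alpha f|\le C_{\alpha,\eta}\ell^{|\alpha|}f^{1-\eta}$ for large $\ell$. For $\alpha\neq0$, the chain rule then gives
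\[
 |\partial^\alpha w^0|\le C_{\alpha,\eta}\ell^{|\alpha|}\sum_{j=1}^{|\alpha|}\gamma^{j\eta}\frac{(\gamma f)^{j(1-\eta)}}{(1+\gamma f)^{j+1}}\le C_{\alpha,\eta}\,\ell^{|\alpha|}\gamma^{(|\alpha|+1)\eta}f^\eta .
\]
The final bound also holds for $\alpha=0$. Since $\|f^\eta\|_{L^2}\le C_\eta\ell^{-d}$ and $\eta$ is arbitrary, we get $\|w^0\|_{H^s}\le\ell^{s-d+o(1)}$ for integers $s\ge0$, and by interpolation for all $s\ge0$. As $|z|\le2/\ell$ on the support of $w^0$, the functions $xw^0$ and $yw^0$ gain a factor $1/\ell$.

By (i) and \eqref{calculus}, the operators $u-\Op(\gamma f)$ and $(1+u)(1-\Op w^0)-1$ are negligible. A Neumann series shows that the self-adjoint operator $1+u$ is invertible and that $w-\Op w^0$ is negligible. We have $xw=x\chi(8z)w$, and $x\chi(8z)$ is a fixed smooth function on the torus. So $xw-\Op(xw^0)$ is negligible as well. The same applies to $y$, and the remaining cases follow by taking adjoints.
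\end{proof}

\subsection{The operator and its smoothness}
Put
\[
 \rho_k=\psi_k[x,u_k^2],\qquad Q_k=u_k^2x+\rho_k .
\]
By Lemma \ref{u}$(a)$, $\|\rho_k\|\le\delta_k\ell_k^C$ and $\|\rho_k\|_{(d+1)}\le\delta_kh_k^{-C}$, so $\rho_k$ is negligible. We also have $\rho_k=\Pi_{k-1}\rho_k\Pi_{k-1}$. This correction lets us move $x$ to either side of $Q_k$ near $z=0$. Indeed, by Lemma \ref{u}$(c)$ and $\Pi_k\psi_k=\Pi_k$,
\begin{equation}\label{sides}
 \rho_k\Omega_k=0,\qquad\Pi_kQ_k=\Pi_kxu_k^2=x\Pi_k+x\Pi_ku_k^2(1-\Omega_k).
\end{equation}
Define
\begin{gather*}
 L^{(n)}=z+\sum_{k=1}^na_kQ_k,\qquad U_n=(1+u_1)\cdots(1+u_n),\\
 F_n=(U_n^*)^{-1}L^{(n)}U_n^{-1},\qquad F_0=z .
\end{gather*}

\begin{lemma}\label{smooth}
The operators $F_n-z$ converge to a limit $H$ in $\|\cdot\|_{(s)}$ for every $s<d+1$, and $H=\1_{\{|z|\le1/8\}}H$.
\end{lemma}

\begin{proof}
Let $w=w_n$ and $L=L^{(n-1)}$. Then
\[
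 U_{n-1}^*(F_n-F_{n-1})U_{n-1}=-wL-Lw+wLw+a_n(1-w)Q_n(1-w).
\]
Let $\sigma=1+\sum_{k<n}a_ku_k^2$. For $k<n$ we have $w=\Pi_kw\Pi_k$, so \eqref{sides} gives
\[
 Lw=\sigma xw+iyw,\qquad wL=wx\sigma+iwy .
\]
Since $(1-w)u_n=u_n(1-w)=w$, we also have
\[
 (1-w)Q_n(1-w)=wxw+w[u_n,x](1-w)+(1-w)\rho_n(1-w),
\]
where the last two terms are negligible. The numbers $a_n$, $\|\sigma\|_{(d+1)}$ and $\|U_{n-1}^{-1}\|_{(d+1)}$ are at most $\ell_n^{o(1)}$, because $\ell_k\prec\ell_{k+1}$. By Lemma \ref{w}, $F_n-F_{n-1}$ therefore has order $-1$. That is,
\[
 \|F_n-F_{n-1}\|_{(s)}\le\ell_n^{s-d-1+o(1)},\qquad d<s<d+1,
\]
which is summable. The last claim holds because all $u_k$ and $Q_k$ are unchanged by multiplication with $\1_{\{|z|\le1/8\}}$ on either side.
\end{proof}

\subsection{An energy estimate}
Fix $n$. No constant below depends on it. For $0\le k\le n$, put
\[
 \sigma_k=J_k+\sum_{k<j\le n}a_ju_j^2,\qquad L_k=J_kx+iy+\sum_{k<j\le n}a_jQ_j .
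\]
Thus $L_0=L^{(n)}$, and $L_k$ arises when the first $k$ blocks are replaced by their averages. Both $\sigma_k$ and $L_k$ commute with $\Pi_k$. For $\xi\in\cH$ define
\[
 \cE_k(\xi)^2=\|\sigma_k^{1/2}x\xi\|^2+\|\sigma_k^{-1/2}y\xi\|^2=\|\sigma_k^{-1/2}(\sigma_kx+iy)\xi\|^2 .
\]
The two expressions agree because $\langle x\xi,y\xi\rangle$ is real. This is the usual energy identity for Beltrami-type operators, and it requires no commutation with $\sigma_k$.

Let $k<j\le n$. Since $(1-\Omega_j)u_l=0$ for $l>j$, we have $\|(1-\Omega_j)\sigma_k^{1/2}\|\le\ell_j^C$. Hence, by \eqref{small},
\begin{equation}\label{high}
 \|(1-\Omega_j)\xi\|\le h_j^{-1}\|(1-\Omega_j)y\xi\|\le h_j^{-2}\cE_k(\xi).
\end{equation}
We shall also use
\begin{equation}\label{expand}
 U_n=1+\sum_{l=1}^n(U_{l-1}\Pi_{l-1})u_l,\qquad\|U_l\Pi_l\|\le2^l .
\end{equation}
The bound follows from $U_l\Pi_l=U_{l-1}\Pi_{l-1}(1+u_l)\Pi_l$ and Lemma \ref{u}$(c)$.

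\begin{lemma}\label{energy}
For $0\le k\le n$ and $\xi\in\cH$,
\[
 \cE_k(\Pi_k\xi)\le B_k\|(U_n^*)^{-1}L_0\xi\|,\qquad\text{where }B_k=C2^kJ_k^{-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{small}, \eqref{sides} and \eqref{high}, $\|a_j\rho_j\xi\|\le\eps_j^{1/2}\cE_k(\xi)$ for $j>k$. Summing over $j$, we obtain
\begin{equation}\label{coercive}
 \cE_k(\xi)\le2\|\sigma_k^{-1/2}L_k\xi\|,\qquad\xi\in\cH .
\end{equation}
Since $L_{k-1}=L_k+a_k(Q_k-x)$, formula \eqref{sides} also gives
\[
 \Pi_kL_{k-1}=L_k\Pi_k+a_kx\Pi_ku_k^2(1-\Omega_k).
\]
Write $E_k=\cE_k(\Pi_k\xi)$, and apply this identity to $\Pi_{k-1}\xi$. As $\|x\Pi_k\|\le\eps_k$, the last term has norm at most $\eps_k^{1/2}E_{k-1}$, by \eqref{small} and \eqref{high}. By induction,
\[
 \|L_k\Pi_k\xi-\Pi_kL_0\xi\|\le\sum_{j=1}^k\eps_j^{1/2}E_{j-1}\le\frac14\max_jE_j .
\]

Next, $\|\sigma_k^{-1/2}\Pi_ku_l\|$ is at most $J_k^{-1/2}$ for $l\le k$, by Lemma \ref{u}$(c)$. For $k<l\le n$ it is at most $a_l^{-1/2}$, because $a_lu_l^2\le\sigma_k$. So \eqref{expand} yields $\|\sigma_k^{-1/2}\Pi_kU_n^*\|\le C2^kJ_k^{-1/2}$. Inserting these estimates into \eqref{coercive}, we find
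\[
 E_k\le J_k^{-1/2}\Big(C2^k\|(U_n^*)^{-1}L_0\xi\|+\frac12\max_jE_j\Big).
\]
Since $2^kJ_k^{-1/2}\le1$, this first gives $\max_jE_j\le2C\|(U_n^*)^{-1}L_0\xi\|$, and then the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
The operator $x$ is injective and $\cE_0(\xi)\ge\|x\xi\|$. Hence $L_0$ is injective, and $G=L_0^{-1}U_n^*$ is defined as an affiliated operator. We estimate it on the annuli $\Delta_k=\Pi_{k-1}-\Pi_k$.

Fix $1\le k\le n$, and abbreviate $\sigma=\sigma_{k-1}$, $\Pi=\Pi_{k-1}$, $B=B_{k-1}$ and $J'=J_{k-1}$. All other omitted indices equal $k$. Note that $J/J'\le16^k$. By Lemma \ref{energy} and \eqref{high}, the operators $G_1=\sigma^{1/2}x\Pi G$ and $G_2=\sigma^{-1/2}y\Pi G$ satisfy
\begin{equation}\label{G}
 \|G_1\|\le B,\qquad\|G_2\|\le B,\qquad\|(1-\Omega)\Pi G\|\le h^{-2}B .
\end{equation}
If a function $m$ vanishes for $|z|\le\eps$, then $u_lm=0$ for $l>k$. For such $m$, Lemma \ref{u}$(b)$ gives
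\begin{equation}\label{weight}
 \|m\sigma^{1/2}\|_2\le J^{1/2}\|m\|_2 .
\end{equation}

\emph{Step 1.} Let $m_1=x^{-1}\1_{\{|y|\le J|x|\}}\Delta$ and $m_2=y^{-1}\1_{\{|y|>J|x|\}}\Delta$. Direct integration shows that $\|m_1\|_2^2\le CJ\log(1/\eps)$ and $\|m_2\|_2^2\le CJ^{-1}\log(1/\eps)$. Since $\Delta G=m_1\sigma^{-1/2}G_1+m_2\sigma^{1/2}G_2$ and $\sigma\ge J'$, we obtain
\begin{equation}\label{step1}
 \|\Delta G\|_2\le C4^kB\log(1/\eps).
\end{equation}

\emph{Step 2.} We prove the same bound for $u\Delta G$. By Lemma \ref{u}$(c)$, it is enough to treat
\[
 Y=u(1-\Omega)\Delta G=u(1-\Omega)\Pi G .
\]
With $t=x+i\eps$, we have $\|Y\|_2^2\le\|tY\|\,\|(t^*)^{-1}Y\|_1$. For the first factor, write
\[
 tY=u(1-\Omega)\sigma^{-1/2}G_1+([x,u]+i\eps u)(1-\Omega)\Pi G .
\]
We have $\|u\sigma^{-1/2}\|\le a_k^{-1/2}\le J'^{-1/2}$ and $\|u\Omega\sigma^{-1/2}\|\le J'^{-1/2}$. By \eqref{small} and \eqref{G}, the last term has norm at most $\eps^{1/2}B$. Thus $\|tY\|\le3J'^{-1/2}B$.

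For the second factor, let $m=|ty|^{-1/2}(1-\Omega)\Pi$, so that $\|m\|_2\le C\log(1/\eps)$. There is a unimodular function $\varphi$ of $z$ with $y^{-1}(1-\Omega)\Pi=t^*m\varphi m$. Hence
\[
 (t^*)^{-1}Y=\big(u+(t^*)^{-1}[u,x]\big)m\cdot\varphi\cdot m\sigma^{1/2}\cdot G_2 .
\]
Here $\|(t^*)^{-1}[u,x]\|\le\delta\ell^C/\eps\le1$. Lemma \ref{u}$(b)$ and \eqref{weight} give $\|(t^*)^{-1}Y\|_1\le2J^{1/2}B\|m\|_2^2$. So $Y$, and with it $u\Delta G$, satisfies the bound in \eqref{step1}.

\emph{Step 3.} We have $u_l\Delta_k=0$ for $l>k$ and $\|u_l\Delta_k\|\le1$ for $l<k$. By \eqref{expand} and the first two steps,
\[
 \|U_n\Delta_kG\|_2\le C8^kB_{k-1}\log(1/\eps_k)\le C\,16^k\,2^{-(k-1)^2}\log\ell_{k+1}.
\]
The right-hand side is summable, as $\log\log\ell_k=o(k^2)$. Therefore the operators $S_n=U_n(1-\Pi_n)G$ are bounded in $L^2(\tau)$, uniformly in $n$.

By Lemma \ref{smooth}, $F_n\to F=z+H$ in operator norm. The operators $1-S_nF_n=U_n\Pi_nU_n^{-1}$ are thus bounded in $L^2(\tau)$. Their range projections have trace $\tau(\Pi_n)\to0$, so they tend to $0$ in $L^1(\tau)$. It follows that $S_nF\to1$ in $L^1(\tau)$. Any weak limit point $S\in L^2(\tau)$ of $(S_n)$ then satisfies $SF=1$. Hence $F$ is injective and $F^{-1}=S$. \qed

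\section{Theorem \ref{main} -- Second part}\label{second}

We pass from $\ell^2(\Lambda)$ to $L^2(\R^d)$ one variable at a time, applying Proposition \ref{key} at each step. The intermediate spaces are instances of Rieffel's modules over noncommutative tori \cite{Ri}. The properties that we need are checked directly.

\subsection{The intermediate spaces}
Order the coordinates of $\R^{2d}$ as $(a_1,b_1,\dots,a_d,b_d)$. Let $\Lambda=A\Z^{2d}$, where $A$ is lower triangular in $2\times2$ blocks, with identity blocks on the diagonal. Define $A^\circ$ by $\omega(A^\circ\nu,\zeta)=\omega(\nu,A^{-1}\zeta)$. It is block upper triangular with identity blocks on the diagonal.

Fix $0\le j\le d$ and write $\zeta=(\zeta',\zeta'')\in\R^{2j}\times\R^{2d-2j}$. The set $\Lambda_j=\{\lambda':\lambda\in\Lambda\}$ is a lattice. On $\cH_j=\ell^2(\Lambda_j)\otimes L^2(\R^{d-j})$ define unitary operators by
\begin{align*}
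 \pi_j(\lambda)(\1_\mu\otimes f)&=e(\tfrac12\omega(\lambda',\mu))\,\1_{\mu+\lambda'}\otimes\pi(\lambda'')f,&&\lambda\in\Lambda,\\
 R(\nu)(\1_\mu\otimes f)&=e(\tfrac12\omega(\mu,\nu))\,\1_{\mu+\nu}\otimes f,&&\nu\in\Lambda_j,\\
 \Phi(\zeta)(\1_\mu\otimes f)&=e(\omega(\zeta',\mu))\,\1_\mu\otimes\pi(\zeta'')f,&&\zeta\in\R^{2d}.
\end{align*}
In particular, $\cH_d=\ell^2(\Lambda)$, $\cH_0=L^2(\R^d)$ and $\pi_0=\pi$. One verifies that $R(\nu)$ commutes with $\pi_j(\lambda)$, and that
\begin{equation}\label{relations}
\begin{split}
 R(\nu)R(\mu)&=e(-\omega(\nu,\mu))R(\mu)R(\nu),\\
 \Phi(\zeta)R(\nu)&=e(\omega(\zeta',\nu))R(\nu)\Phi(\zeta),\\
 \Phi(\zeta)\Phi(\eta)&=e(\omega(\zeta'',\eta''))\Phi(\eta)\Phi(\zeta),\\
 \Phi(\zeta)\pi_j(\lambda)&=e(\omega(\zeta,\lambda))\pi_j(\lambda)\Phi(\zeta).
\end{split}
\end{equation}
Hence the operators
\[
 W_i=R((Ae_i)')\quad(i\le2j),\qquad W_i=\Phi(A^\circ e_i)\quad(i>2j)
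\]
generate a von Neumann algebra $\cM_j$ which commutes with $\pi_j(\Lambda)$.

Let $\Gamma$ be the invertible matrix with $\Gamma e_i=((Ae_i)',0)$ for $i\le2j$, and $\Gamma e_i=(0,(A^\circ e_i)'')$ for $i>2j$. Then $\Phi(\zeta)W^\nu\Phi(\zeta)^*=e(\omega(\zeta,\Gamma\nu))W^\nu$. Average $\Phi(\zeta)^*b\,\Phi(\zeta)$ over a period cell of these characters. This is a normal, faithful, positive map of $b$, which fixes $1$ and annihilates $W^\nu$ for $\nu\neq0$. On $\cM_j$ it therefore has the form $b\mapsto\tau(b)1$, with a trace $\tau$ as required in Section \ref{blocks}. In particular, the average of $\|b\,\Phi(\zeta)\eta\|^2$ equals $\|b\|_2^2\|\eta\|^2$. By monotone convergence, for $b\in L^2(\tau)$ and $\eta\in\cH_j$,
\begin{equation}\label{domain}
 \Phi(\zeta)\eta\in\operatorname{Dom}b\quad\text{for almost every $\zeta$ in the cell}.
\end{equation}

\subsection{The lattice}
For $j\ge1$, let $\theta^{(j)}$ be the commutation form of the $W_i$ given by \eqref{relations}. Its entries are polynomials, with integer coefficients, in the entries of $A$. The roles of $W_1=e(x)$ and $W_2=e(y)$ in Section \ref{blocks} are now played by the commuting pair $W_{2j-1}=R(e_{2j-1})$, $W_{2j}=R(e_{2j})$.

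\begin{lemma}\label{lattice}
The matrix $A$ can be chosen so that $\theta^{(1)},\dots,\theta^{(d)}$ are all admissible.
\end{lemma}

\begin{proof}
Let $A''$ be the lower right block of $A$ of size $2d-2j$. For $l\in\{2j-1,2j\}$ we have $A^{-1}e_l=e_l-(0,(A'')^{-1}(Ae_l)'')$. So \eqref{relations} gives
\[
 \theta^{(j)}(e_l,e_i)=
 \begin{cases}
 -\omega(e_l,Ae_i),&i\le2j-2,\\
 \omega\big(e_i'',(A'')^{-1}(Ae_l)''\big),&i>2j .
 \end{cases}
\]
Let $I_j$ consist of the $2d-2$ matrix positions $(2j-1,i)$ with $i\le2j-2$, and $(i,2j)$ with $i>2j$. Suppose that we add a vector $\beta\in\R^{2d-2}$ to the entries of $A$ in $I_j$. By the last formula, the row $l=2j-1$ of $\theta^{(j)}$ does not change, while the row $l=2j$ changes by $M\beta$. Here $M$ is an invertible matrix whose entries are integer polynomials in those of $A''$.

Put $N_n=2^{n!}$. Start from the identity matrix, and perform the following step for each $b=1,2,\dots$. Take $n=(2d+1)b$ and $j\equiv b\pmod d$, and add
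\[
 \beta=(N_{n+2}^{-1},\dots,N_{n+2d-1}^{-1})
\]
to the entries in $I_j$. Let $A$ be the resulting matrix.

Fix $j$. If $b$ is the $k$th step belonging to $j$, set
\[
 \ell_k=N_{n+1},\quad h_k=N_{n+2d}^{-1},\quad\eps_k=N_{n+2d+1}^{-1},\quad\delta_k=N_{n+2d+2}^{-1}.
\]
These satisfy the growth conditions of Definition \ref{adm}, with $\log\log\ell_k=O(k\log k)$. Let $\theta^0$ be the form which corresponds to the matrix before step $b$. The entries of that matrix lie in $N_n^{-1}\Z$. So for a fixed power $Q=N_n^C$, both $Q\theta^0$ and $QM$ are integral. As the vectors $v_i$ we take $e_{2j-1}$, $e_{2j}$ and the remaining basis vectors multiplied by $Q$. We put $\theta_{il}=(\theta^{(j)}-\theta^0)(v_i,v_l)$.

Then $\theta_{12}=0$ and $|\theta_{il}|\le CQ^2/N_{n+2}$, which gives (i). The steps after $b$ change $A$ by $O(1/N_{n+2d+3})$. Therefore
\[
 \theta_{1i}=O(Q/N_{n+2d+3}),\qquad(\theta_{2i})_{i\ge3}=QM\beta+O(Q/N_{n+2d+3}),
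\]
and (ii) follows. If $\nu$ is as in (iii), then $\nu\cdot QM\beta=\tilde\nu\cdot\beta$ for a nonzero integer vector $\tilde\nu$ of length at most $CQ\ell_k^2$. For large $k$, the first nonzero term of $\tilde\nu\cdot\beta$ dominates the rest. Thus $\tilde\nu\cdot\beta$ is a nonzero integer multiple of $1/N_{n+2d-1}$, and (iii) follows. For $d=1$, condition (iii) is vacuous.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part $(b)$}
Take $A$ from Lemma \ref{lattice}, and let $1\le j\le d$. For $f\in L^2(\R)$, define $S_f$ on elementary tensors of $\cH_j$, with values in $\cH_{j-1}$, by
\[
 S_f(\1_{(\mu,\mu_j)}\otimes\varphi)=\1_\mu\otimes\pi(\mu_j)f\otimes\varphi,\qquad(\mu,\mu_j)\in\Lambda_j,\quad\mu_j\in\R^2 .
\]
Then $S_f\pi_j(\lambda)=\pi_{j-1}(\lambda)S_f$. For fixed $\mu$, the point $\mu_j$ runs through a coset of $\Z^2$. Hence $S_{f_*}$ is unitary for $f_*=\1_{[-1/2,1/2)}$.

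Let $Zf(x,y)=\sum_kf(x-k)e(ky)$ on $[-\frac12,\frac12)^2$. Then $Zf_*=1$, and $Z$ turns $\pi(1,0)$ and $\pi(0,1)$ into multiplication by $e(x)$ and $e(y)$. On the other hand, $S_{\pi(1,0)f}=S_fW_{2j-1}$ and $S_{\pi(0,1)f}=S_fW_{2j}$. Expanding $Zf$ in a Fourier series, we conclude that
\[
 S_f=S_{f_*}\,(Zf)(x,y)\qquad\text{whenever $Zf$ is bounded}.
\]
For $f_0(t)=\mathrm{e}^{-\pi(t-1/2)^2+\pi it}$ we have
\[
 Zf_0=\mathrm{e}^{\pi i(x-y)-\pi x^2}\sum_{k\in\Z}(-1)^k\mathrm{e}^{-\pi(k+1/2)^2+2\pi(k+1/2)z}.
\]
The series is Jacobi's odd theta function, whose zeros are simple and form the set $\Z+i\Z$. So $m=Zf_0/z$ is smooth and zero-free on the closed square. Let $f_1$ be the Schwartz function with $Zf_1=m\,\chi(8z)$. With $H\in\cM_j$ from Proposition \ref{key}, define
\begin{equation}\label{Tj}
 T_j=S_{f_*}\,m\,(z+H)=S_{f_0}+S_{f_1}H .
\end{equation}
This operator is bounded, has dense range, and intertwines $\pi_j$ with $\pi_{j-1}$.

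\emph{Exactness.} Call $\xi\in\cH_j$ \emph{good} if $\{\pi_j(\lambda)\xi\}_{\lambda\in\Lambda}$ is complete and there is $\eta\in\cH_j$ such that $\langle\pi_j(\lambda)\xi,\eta\rangle$ equals $1$ for $\lambda=0$ and vanishes otherwise. The vector $\xi_d=\1_0$ is good. Suppose that $\xi_j$ is good, with dual vector $\eta_j$. By \eqref{domain}, we can choose $\zeta$ so that $\Phi(\zeta)\eta_j$ lies in the domain of $((z+H)^*)^{-1}$. By \eqref{relations}, $\Phi(\zeta)\xi_j$ is good, with dual vector $\Phi(\zeta)\eta_j$. Put
\[
 \xi_{j-1}=T_j\Phi(\zeta)\xi_j,\qquad\eta_{j-1}=S_{f_*}\,\bar m^{-1}((z+H)^*)^{-1}\Phi(\zeta)\eta_j .
\]
Then $T_j^*\eta_{j-1}=\Phi(\zeta)\eta_j$, and the properties of $T_j$ show that $\xi_{j-1}$ is good. We arrive at $g=\xi_0\in L^2(\R^d)$, for which $G(g,\Lambda)$ is complete and biorthogonal to $G(\eta_0,\Lambda)$. Thus $G(g,\Lambda)$ is exact.

\emph{Localisation.} Fix $d<s<d+1$. Call $\xi\in\cH_j$ \emph{localised} if
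\[
 \xi=\sum_\iota c_\iota\,\1_{\zeta_\iota'}\otimes\pi(\zeta_\iota'')\varphi_\iota ,
\]
where the $\varphi_\iota$ are taken from a finite set of Schwartz functions and the measure $\mu=\sum|c_\iota|\delta_{\zeta_\iota}$ satisfies
\[
 \sum_{n\in\Z^{2d}}(1+|n|)^{2s}\mu\big(n+[0,1)^{2d}\big)^2<\infty .
\]
Since $s>d$, such measures are finite and their class is closed under convolution.

Up to unimodular factors, $\Phi(\zeta)$ moves the points $\zeta_\iota$ by $(0,\zeta'')$, and $W^\nu$ moves them by $\Gamma\nu$. As $\|H\|_{(s)}<\infty$, both $\Phi(\zeta)$ and $H$ preserve localised vectors. The operators $S_{f_0}$ and $S_{f_1}$ leave the points fixed, and replace $\varphi_\iota$ by $f_0\otimes\varphi_\iota$ and $f_1\otimes\varphi_\iota$. By \eqref{Tj}, every $\xi_j$ is therefore localised. For $j=0$, this shows that $|Vg|$ is dominated by the convolution of such a measure with a rapidly decreasing function. Hence $g\in M^2_s$. Since $s<d+1$ was arbitrary, $g$ has finite moments of every order $r<2d+2$. \qed

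\section{Concluding remarks}\label{remarks}

\begin{remark}\label{integer}
The order $4$ is impossible on $\Z^{2d}$. Indeed, suppose that $G(g,\Z^{2d})$ is exact and that $g$ has finite moments of order $4$. Take the Zak transform in the last $d-1$ variables only. By Fubini's theorem, almost every resulting function $f$ of $t_1$ has finite moments of order $4$ and satisfies $1/Zf\in L^2([0,1]^2)$. This contradicts \cite{DJ}. Tensor products of the examples in \cite{NO} attain every smaller order. So for $d\ge2$, the gain in Theorem \ref{main}$(b)$ is due to the choice of the lattice.
\end{remark}

\begin{remark}
By \eqref{embed}, the generator in Theorem \ref{main}$(b)$ lies in $M^1_s$ for every $s<1$. In particular, it generates a Bessel system, and it is also extremal for the case $q=\infty$ of Theorem \ref{scale}.
\end{remark}

\begin{remark}
Theorem \ref{scale} is sharp in the scale $M^p_s$ for every $q$. Its consequence for moments is sharp when $q=2$, when $q=\infty$ and when $d=1$. The remaining cases are not decided here. Nor do we determine the critical order on an individual irrational lattice. Our construction relies on very good rational approximations, and it would be interesting to know the answer for almost every lattice of density one.
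\end{remark}

\end{document}
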